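\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE DECOMPOSITION\\[2mm]
OF SKEW CONVOLUTION SEMIGROUPS}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} A theorem of Z.-H.~Li represents every inhomogeneous skew
convolution semigroup of a measure-valued branching process by three families
of probability entrance laws. We give a short proof of it. For a fixed terminal
time, the semigroup is realized by a monotone process with independent
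increments. Two of the families are the laws of the one-sided jumps of this
process. The third is obtained from its mean drift and jump intensity by
monotone convergence. The proof involves no weak convergence and needs less
regularity than the original one.
\end{quote}

\section{Introduction}

Throughout, $E$ is a Lusin topological space, $B(E)^+$ is the cone of bounded
non-negative Borel functions on $E$, and $M(E)$ is the space of finite Borel
measures on $E$. The integral of $f$ against $\nu$ is written $\nu(f)$.
Consider a Markov transition semigroup $(Q_{r,t})_{r\le t}$ on $M(E)$, indexed
by real times and with $Q_{t,t}$ the identity, which has the branching property
\begin{equation}\label{branch}
\int_{M(E)}\e^{-\nu(f)}Q_{r,t}(\mu,\dd\nu)=\exp\{-\mu(V_{r,t}f)\},
\qquad \mu\in M(E),\ f\in B(E)^+,
\end{equation}
for some operators $V_{r,t}$ on $B(E)^+$. Our only regularity assumption is
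\begin{equation}\label{reg}
\lim_{t\downarrow r}V_{r,t}1(x)=1,\qquad r\in\R,\ x\in E.
\end{equation}
Probability measures $(N_{r,t})_{r\le t}$ on $M(E)$ form a {\it skew
convolution semigroup}, or SC-semigroup, for $(Q_{r,t})_{r\le t}$ if
\begin{equation}\label{sc}
N_{r,t}=(N_{r,u}Q_{u,t})*N_{u,t},\qquad r\le u\le t.
\end{equation}
One thinks of $N_{r,t}$ as the law of the population at time $t$ that stems
from immigration between $r$ and $t$.

Li \cite{L96} showed that homogeneous SC-semigroups correspond to infinitely
divisible probability entrance laws; see \cite{L06} and \cite{L11} for the
surrounding theory. In the inhomogeneous case there may also be immigration at,
or immediately after, certain fixed times. The complete description is due to
Li \cite[Theorem~3.1]{L02} and is restated as Theorem~\ref{main} below. It is
assumed in \cite{L02} that $V_{r,t}f(x)$ is right continuous in $t$ for all
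continuous $f\in B(E)^+$, which includes \eqref{reg}, and that it satisfies
measurability and boundedness conditions in $(r,x)$. The proof given there is
the only one we know of. It factors $N_{r,t}$ into three SC-semigroups and
differentiates the continuous factor by martingale convergence. A continuity
theorem for Laplace functionals identifies the various limits on a countable
class of continuous functions. That class is not preserved by $V_{r,t}$, so the
identities must then be extended. Finally the entrance laws are assembled by
repeated use of Fubini's theorem.

The purpose of this paper is to show that the laws can instead be read off a
process. For fixed $t$, equation \eqref{sc} says that the $N_{r,t}$ are the
marginals of a non-increasing process $(Y_r)_{r\le t}$ with independent
increments. Its right and left jumps give the two discrete terms of the
decomposition. For the continuous term, we sum $1-\e^{-a}$ over the decrements
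$a$ of a monotone function along a partition. These sums increase under
refinement to an explicit limit. Applying this both to $Y_r(f)$ and to
$-\log\bE\,\e^{-Y_r(f)}$ puts the continuous term in L\'evy--Khintchine form,
for all Borel $f$ at once. In particular, infinite divisibility needs no
separate proof.

Several ingredients come from earlier work. From \cite{L02} we keep the
splitting of the log-Laplace functional into jumps and a continuous part, the
use of countably many terminal times to find the jump times and the reference
measure, and the construction of entrance laws by pushing forward with
$Q_{q,t}$. For the analogous equation on a Hilbert space, Ouyang and R\"ockner
\cite{OR10} introduced an associated additive process under a continuity
assumption, and Dawson et al.\ \cite{DLSS04} obtained entrance laws by
disintegrating L\'evy measures in time. The conclusion of Lemma~\ref{LK} is a
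measure-valued form of the classical representation of L\'evy, It\^o and
Kingman \cite{K67}, which we prove rather than quote. Our argument for it
follows the subdivision proof of Korolyuk's theorem on point processes (see
Leadbetter \cite{Le68}), with $1-\e^{-a}$ in place of $1_{\{a>0\}}$. For
another simple proof of the L\'evy--Khintchine formula, in the case of real
subordinators, see Yakubovich \cite{Y20}.

Section~2 lists the textbook facts we use and proves a lemma on random
measures. The decomposition theorem is stated and proved in Section~3.

\section{Preliminaries}

For a probability measure $F$ on $M(E)$, put
\[
\ell(F,f)=-\log\int_{M(E)}\e^{-\nu(f)}F(\dd\nu)\in[0,\infty),
\qquad f\in B(E)^+.
\]
Note that $\ell(F,1)=0$ only if $F=\delta_0$, the unit mass at the null
measure. By the definition of convolution and by \eqref{branch},
\begin{equation}\label{ell}
\ell(F*G,f)=\ell(F,f)+\ell(G,f),\qquad \ell(FQ_{r,t},f)=\ell(F,V_{r,t}f).
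\end{equation}
Thus $F\mapsto FQ_{r,t}$ fixes $\delta_0$ and preserves convolutions, and hence
infinite divisibility. Probability measures $(K_t)_{t>s}$ form a {\it
probability entrance law} if $K_uQ_{u,t}=K_t$ for $s<u\le t$. A {\it closed}
probability entrance law is a family $(K_t)_{t\ge s}$ satisfying this for
$s\le u\le t$. An entrance law is called infinitely divisible if all its
members are.

We use the following standard facts; see e.g.\ Kallenberg \cite{K02,K17}.

\begin{itemize}
\item[(a)] The space $E$ is Borel isomorphic to a Borel subset of $\R$. The
space $M(E)$, with the $\sigma$-algebra generated by the maps
$\nu\mapsto\nu(f)$, is standard Borel, so Kolmogorov's extension theorem
applies to $M(E)$-valued processes. There is a countable set $D\subset B(E)^+$
on which $\ell(F,\cdot)$ determines $F$. (Take the non-negative rational
combinations of indicators from a countable generating algebra.)

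\item[(b)] Let $S$ be a standard Borel space and $\zeta$ a finite measure on
$\R$. If the first marginal of a measure $\Gamma$ on $\R\times S$ is Radon and
absolutely continuous with respect to $\zeta$, then
$\Gamma(\dd s,\dd z)=\zeta(\dd s)\Gamma_s(\dd z)$ for a kernel with
$\Gamma_s(S)<\infty$ for all $s$.

\item[(c)] Let $\eta\in M(E)$ and let $H$ be a measure on
$M(E)^\circ=M(E)\setminus\{0\}$ that integrates $1-\e^{-\nu(1)}$. Adding to
$\eta$ the points of a Poisson process with intensity $H$ gives an infinitely
divisible law $F=I(\eta,H)$ on $M(E)$, and
$\ell(F,f)=\eta(f)+\int(1-\e^{-\nu(f)})H(\dd\nu)$.

\item[(d)] A non-increasing function $g:\R\to\R$ has a Stieltjes measure
$\rho$, given by $\rho(r,s]=g(r+)-g(s+)$. If $m$ is the diffuse part of $\rho$,
then for $r\le t$,
\[
g(r)-g(t)=\sum_{s\in[r,t)}[g(s)-g(s+)]+\sum_{s\in(r,t]}[g(s-)-g(s)]+m(r,t).
\]
\end{itemize}

Let $Z$ be a random measure on $\R\times E$ that is finite on $B\times E$ for
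every bounded Borel set $B$. For $f\in B(E)^+$ define the random Radon measure
$Z^f$ on $\R$ by $Z^f(B)=\int_{B\times E}f(x)Z(\dd s,\dd x)$.

\begin{lemma}\label{LK}
Suppose that for each $f\in B(E)^+$ there is a Radon measure $\rho^f$ on $\R$
such that
\begin{equation}\label{hyp}
\bE\exp\{-Z^f(r,s]\}=\exp\{-\rho^f(r,s]\},\qquad r<s.
\end{equation}
Let $m^f$ be the diffuse part of $\rho^f$, and let $\zeta$ be a finite measure
on $\R$ with $m^1\ll\zeta$. Then there are infinitely divisible laws
$(F_s)_{s\in\R}$ on $M(E)$ such that, for every $f\in B(E)^+$, the function
$s\mapsto\ell(F_s,f)$ is a Borel density of $m^f$ with respect to $\zeta$.
\end{lemma}

\begin{proof}
The function $\psi(a)=(1-\e^{-a})/a$, with $\psi(0)=1$, is continuous and
decreasing on $[0,\infty)$. For a Radon measure $\rho$ on $\R$ put
$\widehat\rho(\dd s)=\psi(\rho\{s\})\rho(\dd s)$. This keeps the diffuse part
of $\rho$ and changes each atom of mass $a$ into one of mass $1-\e^{-a}$. Cut a
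bounded interval $B=(u,v]$ into $2^n$ equal intervals $B_{n,i}$ of the same
form, and let $B_n(s)$ be the one containing $s$. Since
$\rho(B_n(s))\downarrow\rho\{s\}$,
\begin{equation}\label{sum}
\sum_i\big(1-\e^{-\rho(B_{n,i})}\big)
=\int_B\psi\big(\rho(B_n(s))\big)\rho(\dd s)\ \uparrow\ \widehat\rho(B)
\qquad\text{as }n\to\infty.
\end{equation}
By \eqref{hyp}, the expectation of this sum for $Z^f$ is the sum for $\rho^f$.
Monotone convergence gives
\begin{equation}\label{key}
\bE\,\widehat{Z^f}(B)=\widehat{\rho^f}(B)
\end{equation}
for such intervals, and hence for all Borel sets $B$.

It remains to write out the two sides. Let $Z_s=Z(\{s\}\times\cdot)\in M(E)$.
This is jointly measurable in $s$ and the sample point, because $Z_s(f)$ is the
limit of the $Z^f$-masses of the dyadic intervals containing $s$. The set
$A=\{s:\rho^1\{s\}=0\}$ has countable complement. For $s\in A$, equation
\eqref{key} with $B=\{s\}$ shows first that $Z_s=0$ a.s., and then that
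$\rho^f\{s\}=0$ for every $f$. So $m^f(B)=\widehat{\rho^f}(B\cap A)$. Splitting
$\widehat{Z^f}(B\cap A)$ according to whether $Z_s=0$ or not, we get from
\eqref{key}
\begin{equation}\label{lk}
m^f(B)=\int_{B\times E}f(x)\,\eta(\dd s,\dd x)
+\int_{B\times M(E)^\circ}\big(1-\e^{-\nu(f)}\big)H(\dd s,\dd\nu),
\end{equation}
where
\[
\eta(\dd s,\dd x)=\bE\big[1_{\{s\in A,\,Z_s=0\}}Z(\dd s,\dd x)\big],
\qquad
H=\bE\sum_{s\in A,\,Z_s\ne0}\delta_{(s,Z_s)}.
\]
(The last sum is countable. It is measurable because it is an integral against
$Z_s(1)^{-1}Z^1(\dd s)$.) By \eqref{lk} with $f=1$, the first marginals of
$\eta$ and of $(1-\e^{-\nu(1)})H(\dd s,\dd\nu)$ are bounded by $m^1$. Hence (b)
gives $\eta=\zeta(\dd s)\eta_s(\dd x)$ and $H=\zeta(\dd s)H_s(\dd\nu)$, with
$\eta_s$ and $H_s$ as required in (c). Take $F_s=I(\eta_s,H_s)$.
\end{proof}

\section{Representation of skew convolution semigroups}

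We now prove Li's theorem for a semigroup $(Q_{r,t})_{r\le t}$ satisfying
\eqref{branch} and \eqref{reg}.

\begin{theorem}[Li \cite{L02}]\label{main}
Let $(N_{r,t})_{r\le t}$ be probability measures on $M(E)$. They form an
SC-semigroup if and only if, for all $r\le t$ and $f\in B(E)^+$,
\begin{equation}\label{rep}
\begin{split}
\ell(N_{r,t},f)={}&\sum_{s\in[r,t)\cap T_1}\ell(K^1_{s,t},f)
+\sum_{s\in(r,t]\cap T_2}\ell(K^2_{s,t},f)\\
&+\int_r^t\ell(K^3_{s,t},f)\,\zeta(\dd s).
\end{split}
\end{equation}
Here $T_1$ and $T_2$ are countable subsets of $\R$, the measure $\zeta$ on $\R$
is diffuse and Radon, the integrand is measurable in $s$, and
\begin{itemize}
\item[\rm(i)] $(K^1_{s,t})_{t>s}$ is a probability entrance law for each
$s\in T_1$;
\item[\rm(ii)] $(K^2_{s,t})_{t\ge s}$ is a closed probability entrance law for
each $s\in T_2$;
\item[\rm(iii)] $(K^3_{s,t})_{t>s}$ is an infinitely divisible probability
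entrance law for each $s\in\R$.
\end{itemize}
\end{theorem}

Write $J_{r,t}(f)=\ell(N_{r,t},f)$. By \eqref{ell}, equation \eqref{sc} can be
written as
\begin{equation}\label{cocycle}
J_{r,t}(f)=J_{r,u}(V_{u,t}f)+J_{u,t}(f),\qquad r\le u\le t,\ f\in B(E)^+.
\end{equation}
Suppose this holds. Then $J_{t,t}=0$, and we set $J_{r,t}=0$ for $r>t$. The
function $r\mapsto J_{r,t}(f)$ is non-increasing on $\R$. Let $m_t^f$ be the
diffuse part of its Stieltjes measure. Formula \eqref{rep} will be the
decomposition (d) of this function. We first identify the three terms for a
fixed $t$.

\begin{lemma}\label{fixed}
Let $(N_{r,t})_{r\le t}$ be an SC-semigroup and fix $t\in\R$. For each $s\le t$
there are laws $K^1_{s,t}$ and $K^2_{s,t}$ on $M(E)$ such that, for all
$f\in B(E)^+$,
\begin{equation}\label{jumps}
\ell(K^1_{s,t},f)=J_{s,t}(f)-J_{s+,t}(f),\qquad
\ell(K^2_{s,t},f)=J_{s-,t}(f)-J_{s,t}(f).
\end{equation}
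If $\zeta$ is a finite measure with $m^1_t\ll\zeta$, there are infinitely
divisible laws $(F_{s,t})_{s\in\R}$ such that $s\mapsto\ell(F_{s,t},f)$ is a
Borel $\zeta$-density of $m_t^f$ for every $f\in B(E)^+$.
\end{lemma}

\begin{proof}
For $r\le s\le t$ let $P_{r,s}=N_{r,s}Q_{s,t}$. By \eqref{cocycle} we have
$\ell(P_{r,s},f)=J_{r,t}(f)-J_{s,t}(f)$, so $P_{r,s}*P_{s,u}=P_{r,u}$.
Kolmogorov's theorem therefore gives an $M(E)$-valued process $(Y_r)_{r\le t}$
with independent increments, such that $Y_t=0$ and $Y_r-Y_s$ has law $P_{r,s}$.
Put $Y_r=0$ for $r>t$. For all $r\le s$ we then have $Y_r\ge Y_s$ a.s.\ and
\begin{equation}\label{incr}
\bE\exp\{-(Y_r-Y_s)(f)\}=\exp\{-[J_{r,t}(f)-J_{s,t}(f)]\}.
\end{equation}
Discard a null set so that $Y$ is non-increasing on $\Q$. The total variation
norm of a decrement is its total mass, so the limits $Y_{s-}$ and $Y_{s+}$
along $\Q$ exist in that norm at every real $s$, and $s\mapsto Y_{s+}$ is right
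continuous in it. For fixed $s$ we have $Y_{s-}\ge Y_s\ge Y_{s+}$ a.s. Let
$K^1_{s,t}$ and $K^2_{s,t}$ be the laws of $Y_s-Y_{s+}$ and $Y_{s-}-Y_s$. Then
\eqref{jumps} follows from \eqref{incr} by bounded convergence.

By (a), we may regard $E$ as a Borel subset of $\R$. The function
$(s,x)\mapsto-Y_{s+}(E\cap(-\infty,x])$ is right continuous and has
non-negative increments over rectangles. Its Stieltjes measure $Z$ on $\R^2$
satisfies
\[
Z((r,s]\times\cdot)=Y_{r+}-Y_{s+},\qquad r<s,
\]
and so is a random measure carried by $\R\times E$. By \eqref{incr} and bounded
convergence, \eqref{hyp} holds with $\rho^f$ the Stieltjes measure of
$r\mapsto J_{r,t}(f)$. Lemma~\ref{LK} now gives the laws $F_{s,t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose \eqref{rep} holds and let $r\le u\le t$. By \eqref{ell} we have
$\ell(K^i_{s,t},f)=\ell(K^i_{s,u},V_{u,t}f)$ for $s<u$, and also for $s=u$ when
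$i=2$. Splitting the sums and the integral at $u$ gives \eqref{cocycle}.

Conversely, suppose \eqref{cocycle} holds. For $u\le t$, the functions
$r\mapsto J_{r,t}(f)$ and $r\mapsto J_{r,u}(V_{u,t}f)$ differ by a constant on
$(-\infty,u]$. Hence
\begin{equation}\label{transport}
m_t^f=m_u^{V_{u,t}f}\quad\text{on }(-\infty,u),
\end{equation}
and the two functions have the same right jumps at $s<u$ and the same left
jumps at $s\le u$. By \eqref{ell} and \eqref{jumps}, the equality of the jumps
says exactly that the laws of Lemma~\ref{fixed} satisfy (i) and (ii), for every
$s\in\R$.

Let $T_1=T_2=T$ be the countable set of points at which some function
$r\mapsto J_{r,q}(1)$, $q\in\Q$, is discontinuous. Let $s\notin T$. By
\eqref{jumps}, $K^1_{s,q}=K^2_{s,q}=\delta_0$ for all rational $q>s$. So
$K^1_{s,t}=\delta_0$ for all $t>s$. Moreover $\ell(K^2_{s,s},V_{s,q}1)=0$, so
$K^2_{s,s}$-almost every $\nu$ satisfies $\nu(V_{s,q}1)=0$ for all rational
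$q>s$. By \eqref{reg} and Fatou's lemma, such a $\nu$ is null. Hence
$K^2_{s,t}=\delta_0$ for all $t\ge s$. Thus the two sums in (d), for
$g(r)=J_{r,t}(f)$, are the two sums in \eqref{rep}.

Choose a finite diffuse measure $\zeta$ with $m_q^1\ll\zeta$ for all $q\in\Q$,
for instance a weighted sum of the restrictions of these measures to the
intervals $[-n,n]$. Lemma~\ref{fixed} provides laws $F_{s,q}$ for $q\in\Q$. For
rational $p<q$, both $\ell(F_{s,q},f)$ and $\ell(F_{s,p}Q_{p,q},f)$ are
$\zeta$-densities of $m_q^f$ on $(-\infty,p)$, by \eqref{ell} and
\eqref{transport}. Letting $f$ run through the countable set $D$, we see that
for all $s$ outside a single Borel $\zeta$-null set,
\[
F_{s,q}=F_{s,p}Q_{p,q}\qquad\text{for all rational $p,q$ with }s<p<q.
\]
On that null set, redefine every $F_{s,q}$ as $\delta_0$. For real $s<t$ the law
\[
K^3_{s,t}=F_{s,q}Q_{q,t},\qquad q\in\Q\cap(s,t),
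\]
then does not depend on $q$, and these laws satisfy (iii). For each rational
$q<t$, the function $\ell(K^3_{s,t},f)=\ell(F_{s,q},V_{q,t}f)$ of $s<q$ is a
Borel $\zeta$-density of $m_t^f$ on $(-\infty,q)$, again by \eqref{transport}.
Letting $q\uparrow t$ gives
\[
m_t^f(r,t)=\int_r^t\ell(K^3_{s,t},f)\,\zeta(\dd s).
\]
This identifies the last term in (d), and \eqref{rep} is proved.
\end{proof}

Condition \eqref{reg} was used only to make $T_2$ countable. The following
example shows that it cannot simply be omitted.

\begin{example}
For $r<t$ let $V_{r,t}=0$, so that all mass dies at once, and let
$N_{r,t}=\delta_\kappa$ for a fixed $\kappa\in M(E)^\circ$. With
$N_{t,t}=\delta_0$, equation \eqref{sc} holds. Every probability entrance law
starting at $s$ equals $\delta_0$ at all times $t>s$. So the right side of
\eqref{rep} vanishes unless $t\in T_2$, while the left side equals $\kappa(f)$
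whenever $r<t$.
\end{example}

\end{document}
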